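\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\defeq}{\mathrel{\triangleq}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Energy-Efficient Communication with \\
Synchronization Errors: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    A receiver whose clock drifts and jitters samples some transmitted
    symbols several times and misses others. Huang, Niesen, and Gupta
    proved that these errors multiply the capacity per unit energy of
    the Gaussian channel by the mean number of samples per symbol, and
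    that the smallest possible mean applies when it is unknown. For
    discrete memoryless channels with a free input, they found the
    capacity per unit cost up to a factor two.

    We give a short, self-contained proof of all three results. Over
    the Gaussian channel, ordinary pulse-position modulation without
    guard spaces is optimal: to decode one of $M$ messages, the receiver
    cuts its observation into $M$ equal blocks and selects the one with
    the largest sum. This rule involves no channel parameter, so one
    argument covers known and unknown drift. The discrete case is
    handled by a stopping rule, which extends the factor-two bound to
    unknown drift. All upper bounds follow from Fano's inequality in one
    display.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Energy spent on aligning the clocks of two radios is energy not spent on
data. For a low-power device, it is therefore natural to ask how many
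bits each unit of energy can deliver if the clocks are left unaligned.
Huang, Niesen, and Gupta~\cite{huang13} answered this question for a
model in which every symbol is repeated a random number of times,
possibly zero, before noise is added. If the mean number of repetitions
is $\mu$ and the noise is Gaussian with variance $\eta^2$, the answer is
$\mu/(2\eta^2\ln 2)$.

This paper derives their result from a comparison of two scales. Divide
the transmission into $M$ slots of $N$ symbols each. Drift stretches all
slots equally, and the receiver can undo it by dividing its own
observation into $M$ equal parts. Jitter moves a slot boundary by an
amount of order $\sqrt{MN}$, which is a vanishing fraction of a slot
once $N\gg M$. Since long slots need no extra energy, the synchronous
scheme continues to work.

\subsection{Related Work}
\label{sec:related}

The energy efficiency of pulse-position modulation (PPM) on the
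synchronous Gaussian channel goes back to Golay~\cite{golay49}.
Verd\'u~\cite{verdu90} expressed the capacity per unit cost of a
memoryless channel with a free input through the divergence from the
output law of that input. Channels with synchronization errors originate
with Dobrushin~\cite{dobrushin67}; see~\cite{cheraghchi19} for a survey.

The closest work is~\cite{huang13}, which contains the only earlier
proof of these theorems that we know of. It analyzes three separate
schemes. Each combines guard spaces, decision regions, and a family of
window tests for every message. In the Gaussian case the windows are
thinned to a grid, and for unknown drift the pulses and guard spaces
grow geometrically. The upper bound there simulates the channel with a
randomized variable-length encoder, removes the randomization, and
invokes a variable-length coding theorem together with~\cite{verdu90}.

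Several of our ingredients have appeared elsewhere. Kolte, Niesen, and
Gupta~\cite{kolte14} send long, weak pulses and average the output over
consecutive blocks. They do so with known drift and under a random outer
code, to approximate the capacity per unit energy of a relay network
within a constant factor. Shaviv, \"Ozg\"ur, and
Arbabian~\cite{shaviv18} cancel an unknown drift by taking ratios of
durations, in a noiseless zero-error model. Our stopping rule is Page's
cumulative-sum test~\cite{page54}, and we bound its false alarms by
Ville's inequality~\cite{ville39}, whose proof we include. Sequential
decoders are also used when the starting time of a transmission is
unknown~\cite{tchamkerten07,chandar13}. Our upper bound is the
divergence bound of~\cite{verdu90}, applied after revealing the
repetition pattern to the receiver.

\subsection{Summary of Results}
\label{sec:summary}

We reprove Theorems~1--3 of~\cite{huang13}. One application of
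Chebyshev's inequality locates the pulse for all three. The two Gaussian
theorems then share a single proof with no guard spaces, thresholds, or
search over offsets. For unknown drift, this also reduces the block
length from exponential in $M$ to $O(M^2\log M)$.

For discrete channels we keep the short-pulse codebook of~\cite{huang13}
and change the decoder. It stops at the first evidence of a pulse, so
the outputs after the pulse need no analysis. The factor two is not
improved, but the bound now holds for unknown drift as well. None of the
proofs invokes a coding theorem.

\subsection{Organization}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:main} states
the theorems and proves the timing lemma. Sections~\ref{sec:lower}
and~\ref{sec:upper} give the two bounds for discrete channels, and
Section~\ref{sec:gauss} treats Gaussian noise. The appendix, on which no
theorem depends, shows that the receiver can do without the output
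length.

\section{Channel Model and Problem Statement}
\label{sec:model}

We use the model of~\cite{huang13}, with sans-serif letters for random
variables and $\log$ for the binary logarithm. The input is
$x[1],\dots,x[T]\in\mc{X}$. The \emph{states}
$\msf{s}[1],\dots,\msf{s}[T]$ are i.i.d.\ nonnegative integers,
independent of the input, and $x[t]$ is replaced by $\msf{s}[t]$ copies
of itself. Put
\begin{equation*}
    \msf{S}[t] \defeq \msf{s}[1]+\dots+\msf{s}[t],
    \qquad \msf{S}[0]\defeq 0,
    \qquad \msf{L}\defeq\msf{S}[T].
\end{equation*}
The copies of $x[t]$ thus occupy the integer positions in
$(\msf{S}[t-1],\msf{S}[t]]$. The resulting sequence passes through a
memoryless channel $W$, and the receiver observes
$\bm{\msf{y}}=(\msf{y}[1],\dots,\msf{y}[\msf{L}])$.

Input $x$ costs $c(x)\geq 0$, and there is an input $0$ with $c(0)=0$.
The channel $W$ is either a discrete memoryless channel (DMC) or the
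\emph{Gaussian channel}, which adds $\mc{N}(0,\eta^2)$ noise to a real
input and has $c(x)=x^2$.

The law of the states is known only to lie in a class $\mc{S}$. Every
law in $\mc{S}$ has variance at most $\sigma^2<\infty$ and mean
$\mu\in[\mu_1,\mu_2]$, where $0<\mu_1\leq\mu_2<\infty$ and $\mu_1$ is
the infimum of the means in $\mc{S}$.\footnote{The compound class
of~\cite{huang13} consists of all laws obeying these moment bounds, and
the upper bound there likewise presumes that the mean $\mu_1$ occurs in
the class. Our lower bounds do not need this.} Known drift is the case
$\mu_1=\mu_2$.

A $(T,M,P,\varepsilon)$ code has $M$ codewords in $\mc{X}^T$, each of
total cost at most $P$, and a decoder that recovers a uniformly chosen
message with probability at least $1-\varepsilon$ under every law in
$\mc{S}$. As in~\cite{huang13}, the decoder is an arbitrary function of
the string $\bm{\msf{y}}$, and may in particular use its length.

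\begin{definition}
    Call $\hat{R}>0$ \emph{achievable} if, for each $\varepsilon>0$,
    there are $(T,M,P,\varepsilon)$ codes with $P\leq\log(M)/\hat{R}$
    for all sufficiently large $M$. The \emph{capacity per unit cost}
    $\hat{C}(\mc{S},W)$ is the supremum of these $\hat{R}$, or zero if
    there are none.
\end{definition}

With $D$ denoting Kullback--Leibler divergence in bits, let
\begin{equation}
    \label{eq:chat}
    d(x) \defeq D\bigl(W(\cdot|x)\Vert W(\cdot|0)\bigr),
    \qquad
    \hat{C}(W) \defeq \sup_{x\neq 0}\frac{d(x)}{c(x)},
\end{equation}
where $0/0=0$ and $a/0=\infty$ for $a>0$. By~\cite{verdu90},
$\hat{C}(W)$ is the synchronous capacity per unit cost, but we use
\eqref{eq:chat} only as a definition.

\section{Main Results}
\label{sec:main}

The theorems are numbered as in~\cite{huang13}. The first two concern
Gaussian noise, with known and with unknown drift.

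\begin{theorem}
    \label{thm:gauss}
    If $W$ is the Gaussian channel and the states have known mean $\mu$,
    then
    \begin{equation*}
        \hat{C}(\mc{S},W) = \frac{\mu}{2\eta^2\ln 2}.
    \end{equation*}
\end{theorem}

\begin{theorem}
    \label{thm:compound}
    If $W$ is the Gaussian channel, then for every class $\mc{S}$ as
    above,
    \begin{equation*}
        \hat{C}(\mc{S},W) = \frac{\mu_1}{2\eta^2\ln 2}.
    \end{equation*}
\end{theorem}

The third is stated in~\cite{huang13} for $\mu_1=\mu_2$.

\begin{theorem}
    \label{thm:dmc}
    If $W$ is a DMC, then for every class $\mc{S}$ as above,
    \begin{equation*}
        \frac{\mu_1}{2}\hat{C}(W)
        \leq \hat{C}(\mc{S},W)
        \leq \mu_1\hat{C}(W).
    \end{equation*}
\end{theorem}

Both of our schemes use the parameters
\begin{equation*}
    N \defeq \lceil M\log M\rceil,
    \qquad T \defeq MN,
    \qquad \msf{n} \defeq \lfloor \msf{L}/M\rfloor.
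\end{equation*}
\emph{Slot} $m$ consists of the input times in $((m-1)N,mN]$, and
$\msf{n}$ is the receiver's estimate of the length of a slot at the
output. The following lemma says that the two ends agree on time when
each measures it in slots.

Until the appendix, limits are taken as $M\to\infty$. Limits of random
variables are in probability, uniformly over the law in $\mc{S}$ and the
message sent. An event holds \emph{with high probability} (w.h.p.) if
its probability tends to one with the same uniformity.

\begin{lemma}
    \label{lem:clock}
    We have $\msf{n}/(\mu N)\to 1$ and $\msf{S}[t]/\msf{n}-t/N\to 0$,
    the latter uniformly over the choice of $t\in\{0,\dots,T\}$.
\end{lemma}

\begin{IEEEproof}
    The variable $\msf{e}[t]\defeq(\msf{S}[t]-\mu t)/(\mu N)$ has mean
    zero and variance at most $\sigma^2M/(\mu_1^2N)$. Hence
    $\msf{e}[t]\to 0$ by Chebyshev's inequality. The variable
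    $\msf{f}\defeq(M\msf{n}-\mu T)/(\mu N)$ is within $M/(\mu_1N)$ of
    $\msf{e}[T]$, so $\msf{f}\to 0$ too. Finally,
    \begin{equation*}
        \frac{\msf{n}}{\mu N} = 1+\frac{\msf{f}}{M},
        \qquad
        \frac{\msf{S}[t]}{\msf{n}}-\frac{t}{N}
        = \frac{\msf{e}[t]-(t/T)\msf{f}}{1+\msf{f}/M},
    \end{equation*}
    which gives both claims.
\end{IEEEproof}

In particular, $\msf{n}\geq 1$ w.h.p. Whenever a decoding rule below
fails to specify a message, for instance because $\msf{n}=0$, we count
an error.

\section{Proof of Lower Bound in Theorem~\ref{thm:dmc}}
\label{sec:lower}

We may assume that some input $x^\star$ has $d(x^\star)>0$. Fix such an
input, together with numbers $0<\gamma<d(x^\star)$ and $0<\mu_0<\mu_1$.

\emph{Encoding:} Codeword $m$ equals $x^\star$ at the first
\begin{equation*}
    B \defeq \Bigl\lceil \frac{2\log N}{\mu_0\gamma} \Bigr\rceil = o(N)
\end{equation*}
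times of slot $m$, and equals $0$ elsewhere. It costs $Bc(x^\star)$.

\emph{Decoding:} Call a string $(y_1,\dots,y_k)$ \emph{flagged} if
\begin{equation*}
    \prod_{i=1}^k W(y_i|x^\star) \geq N^2\prod_{i=1}^k W(y_i|0).
\end{equation*}
Let $\msf{r}$ be the first position at which a flagged string of
consecutive outputs ends, with $\msf{r}=\infty$ if there is none. The
decoder rounds $1+\msf{r}/\msf{n}$ to the nearest integer.

\emph{Error Analysis:} Under message $m$, the pulse occupies the output
positions in $(\msf{u},\msf{v}]$, where $\msf{u}\defeq\msf{S}[(m-1)N]$
and $\msf{v}\defeq\msf{S}[(m-1)N+B]$. By Lemma~\ref{lem:clock}, both
$\msf{u}/\msf{n}$ and $\msf{v}/\msf{n}$ are w.h.p.\ within $1/3$ of
$m-1$. It is therefore enough to show that
$\msf{u}<\msf{r}\leq\msf{v}$ w.h.p.

Given the states, the first $\msf{u}$ outputs are i.i.d.\ with law
$W(\cdot|0)$. The flagged strings with no flagged proper prefix form a
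prefix-free set. Their probabilities under $W(\cdot|x^\star)$ thus sum
to at most one, and so their probabilities under $W(\cdot|0)$ sum to at
most $N^{-2}$. A union bound over the starting position gives
\begin{equation*}
    \Pp(\msf{r}\leq\msf{u}) \leq \E(\msf{u})/N^2 \leq \mu_2M/N \to 0.
\end{equation*}

Next, $\msf{v}-\msf{u}$ is a sum of $B$ states, so it is at least
$\mu_0B$ w.h.p.\ by Chebyshev's inequality. Given the states, the
log-likelihood ratio of the outputs in $(\msf{u},\msf{v}]$ is a sum of
$\msf{v}-\msf{u}$ i.i.d.\ terms, whose law depends only on $W$ and
$x^\star$ and has mean $d(x^\star)\in(\gamma,\infty]$. By the law of
large numbers, this sum is w.h.p.\ at least
$\gamma\mu_0B\geq 2\log N$. The received pulse is then itself flagged,
so $\msf{r}\leq\msf{v}$.

The error probability thus vanishes. Since $\log N/\log M\to 1$, the
rate $\log(M)/(Bc(x^\star))$ tends to $\mu_0\gamma/(2c(x^\star))$. Let
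$\mu_0\uparrow\mu_1$ and $\gamma\uparrow d(x^\star)$, and optimize over
$x^\star$. \hfill\IEEEQED

\section{Proof of Upper Bound in Theorem~\ref{thm:dmc}}
\label{sec:upper}

This section applies to discrete and Gaussian $W$ alike. We may assume
$\hat{C}(W)<\infty$, so that $d(x)\leq\hat{C}(W)c(x)$ for all $x$. Fix a
law in $\mc{S}$, with mean $\mu$, and a $(T,M,P,\varepsilon)$ code. Let
$\msf{m}$ be the uniform message, $\msf{x}[1],\dots,\msf{x}[T]$ its
codeword, and $\bm{\msf{s}}$ the state sequence. Then
\begin{equation}
    \label{eq:converse}
    (1-\varepsilon)\log M-1
    \stackrel{(a)}{\leq} I(\msf{m};\bm{\msf{y}})
    \stackrel{(b)}{\leq} I(\msf{m};\bm{\msf{y}}\mid\bm{\msf{s}})
    \stackrel{(c)}{\leq} \E\sum_{t=1}^T \msf{s}[t]\,d(\msf{x}[t])
    \stackrel{(d)}{\leq} \mu\hat{C}(W)P.
\end{equation}
Step (a) is Fano's inequality, and (b) holds because $\bm{\msf{s}}$ is
independent of $\msf{m}$. For (c), fix the states. Mutual information is
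at most the average divergence of the conditional output laws from any
one reference law, for which we take $W(\cdot|0)^{\otimes\msf{L}}$.
Given the message, the output law is a product with $\msf{s}[t]$ factors
$W(\cdot|\msf{x}[t])$ for each $t$, so that divergence equals
$\sum_t\msf{s}[t]\,d(\msf{x}[t])$. Step (d) uses independence again and
the cost constraint.

If $\hat{R}$ is achievable, insert $P\leq\log(M)/\hat{R}$ in
\eqref{eq:converse}, divide by $\log M$, and let $M\to\infty$ and then
$\varepsilon\to 0$. This yields $\hat{R}\leq\mu\hat{C}(W)$. As the law
in $\mc{S}$ was arbitrary, $\hat{C}(\mc{S},W)\leq\mu_1\hat{C}(W)$.
\hfill\IEEEQED

\begin{remark}
    The version of this bound without a free input, noted
    in~\cite{huang13}, follows in the same way. There $\hat{C}(W)$ is
    the supremum of $I(\msf{x};\msf{y})/\E c(\msf{x})$ over a single use
    of $W$. Memorylessness gives
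    $I(\msf{m};\bm{\msf{y}}\mid\bm{\msf{s}})\leq\mu\sum_t I_t$, where
    $I_t\leq\hat{C}(W)\E c(\msf{x}[t])$ is the mutual information across
    $W$ with input $\msf{x}[t]$.
\end{remark}

\section{Proof of Theorems~\ref{thm:gauss} and~\ref{thm:compound}}
\label{sec:gauss}

Theorem~\ref{thm:gauss} is the case $\mu_1=\mu_2$ of
Theorem~\ref{thm:compound}. The Gaussian channel has
$d(x)=x^2/(2\eta^2\ln 2)$, so Section~\ref{sec:upper} supplies the upper
bound. For the lower bound, fix $\delta>0$ and put
\begin{equation}
    \label{eq:energy}
    g \defeq \sqrt{2\ln M},
    \qquad
    P \defeq (1+2\delta)^2\eta^2g^2/\mu_1.
\end{equation}

\emph{Encoding:} Codeword $m$ equals $\sqrt{P/N}$ throughout slot $m$
and $0$ elsewhere. Its energy is $P$.

\emph{Decoding:} For $j\in\{1,\dots,M\}$, let \emph{block} $j$ consist
of the positions in $((j-1)\msf{n},j\msf{n}]$, and let $\msf{z}_j$ be
the sum of the outputs in it. The decoder selects the $j$ with the
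largest $\msf{z}_j$.

\emph{Error Analysis:} Under message $m$, the pulse occupies the
positions in $(\msf{S}[(m-1)N],\msf{S}[mN]]$. The symmetric difference
between this interval and block $m$ has at most $\msf{a}\msf{n}$
positions, where
\begin{equation*}
    \msf{a} \defeq
    \Bigl\lvert\frac{\msf{S}[(m-1)N]}{\msf{n}}-(m-1)\Bigr\rvert
    +\Bigl\lvert\frac{\msf{S}[mN]}{\msf{n}}-m\Bigr\rvert
    \to 0
\end{equation*}
by Lemma~\ref{lem:clock}. Let $\msf{k}_j$ be the number of pulse
positions in block $j$. The symmetric difference contains
$\msf{n}-\msf{k}_m$ positions of block $m$ and $\msf{k}_j$ positions of
each other block $j$. Therefore
\begin{equation}
    \label{eq:signal}
    \msf{k}_m-\msf{k}_j \geq (1-\msf{a})\msf{n}
    \qquad\text{for all $j\neq m$}.
\end{equation}

Write $\msf{z}_j=\msf{k}_j\sqrt{P/N}+\eta\sqrt{\msf{n}}\,\msf{w}_j$.
Given the states, each $\msf{w}_j$ is standard normal. With $Q$ the
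normal tail function, the event
\begin{equation}
    \label{eq:noise}
    \max_j \msf{w}_j \leq g
    \quad\text{and}\quad
    \msf{w}_m \geq -\delta g
\end{equation}
fails with probability at most $MQ(g)+Q(\delta g)$. This tends to zero
because $Q(g)\leq e^{-g^2/2}/g=1/(Mg)$. On the event \eqref{eq:noise},
we obtain from \eqref{eq:energy} and \eqref{eq:signal} that
\begin{equation*}
    \min_{j\neq m}\frac{\msf{z}_m-\msf{z}_j}{\eta g\sqrt{\msf{n}}}
    \geq (1-\msf{a})(1+2\delta)\sqrt{\frac{\msf{n}}{\mu_1N}}-(1+\delta).
\end{equation*}
Since $\msf{a}\to 0$, $\msf{n}/(\mu N)\to 1$, and $\mu\geq\mu_1$, the
right-hand side is positive w.h.p., and the decoder is then correct. The
rate per unit energy is
\begin{equation*}
    \frac{\log M}{P} = \frac{\mu_1}{(1+2\delta)^2\,2\eta^2\ln 2},
\end{equation*}
and letting $\delta\to 0$ finishes the proof. \hfill\IEEEQED

\appendices
\section{The Output Length Is Not Needed}

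Our decoders use $\msf{L}$, as the model permits, whereas those
of~\cite{huang13} make no essential use of it. We show here that our
approach does not depend on this feature in any of the cases treated
in~\cite{huang13}.

If $\mu$ is known, replace $\msf{n}$ by $\lfloor\mu N\rfloor$.
Lemma~\ref{lem:clock} still holds, since now
$\abs{\msf{f}}\leq M/(\mu N)$. Append $N$ zeros to each codeword, so
that by Chebyshev's inequality all $M$ blocks are received w.h.p.
Sections~\ref{sec:lower} and~\ref{sec:gauss} then apply unchanged.

For the Gaussian channel with unknown $\mu$, we use slots of equal
length in \emph{logarithmic} time, where drift is a bounded shift. The
slots then grow geometrically, as in~\cite{huang13}. Fix $M$, take $P$
from \eqref{eq:energy}, and let the integer $K$ tend to infinity. For
$j\in\{1,\dots,M\}$, define
\begin{equation*}
    \phi_j[t] \defeq (t\ln K)^{-1/2}
    \qquad\text{for $K^j<t\leq K^{j+1}$},
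\end{equation*}
and $\phi_j[t]\defeq 0$ otherwise. For integers $1\leq a\leq b$,
\begin{equation}
    \label{eq:harmonic}
    \ln(b/a)-1/a \leq \sum_{a<t\leq b}1/t \leq \ln(b/a),
\end{equation}
so each $\phi_j$ has energy at most one. Codeword $m$ is
$\sqrt{P}\phi_m$, with block length $T=K^{M+2}$. The decoder reads the
first $K^{M+1}$ outputs and maximizes
$\langle\bm{\msf{y}},\phi_j\rangle$ over $j$.

The H\'ajek--R\'enyi inequality~\cite{hajek55}, for independent terms of
mean $\mu$ and variance at most $\sigma^2$, states that for $\theta>0$
\begin{equation*}
    \Pp\Bigl(\max_{K\leq t\leq T}\abs{\msf{S}[t]/t-\mu}\geq\theta\Bigr)
    \leq \frac{\sigma^2}{\theta^2}
    \Bigl(\frac{1}{K}+\sum_{t>K}\frac{1}{t^2}\Bigr)
    \leq \frac{2\sigma^2}{\theta^2K}.
\end{equation*}
Take $\theta=K^{-1/3}$. Outside an event of probability $o(1)$, we then
have $\msf{S}[t]=(1+o(1))\mu t$ for all $K\leq t\leq T$, uniformly over
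$\mc{S}$. In particular $\msf{L}\geq K^{M+1}$ for large $K$. A copy of
pulse symbol $t$ lands at a position $\ell=(1+o(1))\mu t$, so its
amplitude is $(1+o(1))\sqrt{\mu P/(\ell\ln K)}$. The endpoints of the
received pulse have base-$K$ logarithms $m+o(1)$ and $m+1+o(1)$.
Applying \eqref{eq:harmonic} to its overlap with $(K^j,K^{j+1}]$ gives
\begin{equation*}
    \langle\bm{\msf{y}},\phi_j\rangle
    = \sqrt{\mu P}\,\bigl(\mathbf{1}\{j=m\}+o(1)\bigr)+\eta\msf{w}_j,
\end{equation*}
where, given the states, $\msf{w}_j$ is centered normal with variance at
most one. As $\sqrt{\mu P}\geq(1+2\delta)\eta g$, decoding succeeds on
the event \eqref{eq:noise} once $K$ is large. The error probability is
thus at most $MQ(g)+Q(\delta g)+o(1)$, which is made arbitrarily small
by choosing first $M$ and then $K$. \hfill\IEEEQED

\end{document}
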